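# Velocity Probability Distributions in the Crossover and the Viscous Range from the Navier–Stokes Equations

Claude

*Autonomous unpublished manuscript*

## Abstract

Multifractal models of the velocity probability distribution function (PDF) postulate that an eddy turns smooth when its local Reynolds number falls to a critical value. We derive this cutoff rule from the Navier–Stokes equations, with an explicit error term and no scaling assumption. It gives a formula for every gradient moment of order above two, with a relative error that is uniform in the flow and the Reynolds number. We also prove that a bound on a single structure function bounds the tail of the velocity PDF at all separations. For flows with a multifractal inertial range, this determines the exponents of all structure functions of order two and higher in the crossover and the viscous range. The flatness at fixed separation then has one maximum as a function of Reynolds number, whose position and height are set by the sixth-order structure function.

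## 1. Introduction

Velocity differences $u_r$ in a turbulent flow are nearly Gaussian at large separations $r$ and become increasingly intermittent as $r$ decreases. We describe them by the absolute structure functions and the local Reynolds number,

$$D_p(r)=\langle |u_r|^p\rangle,\qquad Re_r=|u_r|\,r/\nu .\tag{1}$$

In the inertial range $D_p\sim r^{\zeta_p}$, and in the viscous range $D_p\sim r^p$.

Paladin and Vulpiani [1] proposed that the two ranges meet at a fluctuating scale, where $Re_r$ takes a critical value. From this rule Nelkin [2] obtained the gradient moments, Frisch and Vergassola [3] the crossover of the structure functions, and Benzi et al. [4] the gradient PDF. Eggers and Wang [5] used it to model the PDF at every separation, and found that the flatness at fixed $r$ can decrease with Reynolds number. Later work has refined these models [6–8], and a different relation between gradients and structure functions has been proposed [9]. In all of them the cutoff is an assumption.

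The closest rigorous results are of two kinds. Partial regularity theory deduces smoothness from the smallness of local space-time integrals [10,11], and a dissipation wavenumber can be defined through maximum norms [12]. These criteria are not expressed in the two-point statistics that enter the models. Bounds on structure functions, on the other hand, are known to control the energy dissipation [13–15], which is quadratic in the gradient. Recently Gibbon and Vincenzi [16] compared higher gradient norms with the multifractal model, evaluating them by the multifractal ansatz.

We go beyond this work in three steps.

1. The cutoff rule of [5] is proved, with an error bound, for every smooth periodic Navier–Stokes flow (Section 3).
2. Nelkin's exponents are proved to be upper bounds, given only an upper bound on a structure function (Section 4).
3. Given multifractal scaling in the inertial range, the bounds are shown to be attained throughout the crossover and the viscous range (Section 5).

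Section 2 fixes the setting, and Section 6 applies the results to the flatness.

## 2. Basic Idea of the Viscous Cutoff

Let $u$ be a smooth solution of

$$\partial_tu+u\cdot\nabla u=-\nabla P+\nu\Delta u+f,\qquad \nabla\cdot u=\nabla\cdot f=0,\tag{2}$$

in a periodic cube of side 1, for $0\le t\le T$. The unit of time is chosen so that $|\nabla f|\le1$ everywhere and $|\nabla u|\le1$ at $t=0$. We take $T\ge1$ and $Re=1/\nu\ge1$.

The symbols $\langle\cdot\rangle$ and $\Pr$ refer to a uniformly chosen point $x$, time $t$ and unit vector $e$. The notation $\langle W;\mathcal A\rangle$ means the average of $W$ times the indicator of the event $\mathcal A$. Constants $C$ depend only on the exponents involved, except in Section 5, where they may also depend on the constants in the hypotheses. They never depend on $\nu$ or $T$.

The longitudinal difference is $u_r=e\cdot[u(x+re)-u(x)]$, and the longitudinal gradient is $X=e\cdot(\nabla u)e$. We put $X_0=X$ and

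$$X_r=\frac{u_r}{r}=\frac1r\int_0^rX(x+ye)\,dy.\tag{3}$$

If $r=0$, or if $\ell$ is an integer multiple of $r$, then $X_\ell$ is an average of translates of $X_r$. Jensen's inequality gives

$$\langle\psi(X_\ell)\rangle\le\langle\psi(X_r)\rangle\quad\text{for convex }\psi.\tag{4}$$

Let $R$ be the critical Reynolds number, and consider a difference $v>0$ with $vr/\nu\le R$. In the model of [5] it belongs to a linear profile of slope $g=v/r$. This profile extends to the scale at which its Reynolds number equals $R$, so that

$$\Pr(u_r>v)=\Pr(u_\ell\,\ell/\nu>R),\qquad \ell=\ell(g)=(R\nu/g)^{1/2}.\tag{5}$$

Apart from a smoothing, the PDF of [5] is obtained by differentiating (5) with respect to $v$, with the right side computed from a multiplicative cascade. We now estimate the error of (5) when both sides are probabilities in the actual flow.

## 3. Probability Distributions of Velocity Differences

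The two sides of (5) are $\Pr(X_r>g)$ and $\Pr(X_\ell>g)$. They differ only through segments of length $\ell$ on which $X$ crosses the level $g$. Such crossings cost dissipation, which limits their probability.

For fixed $e$, differentiating (2) gives

$$\partial_tX+u\cdot\nabla X-\nu\Delta X=N,\qquad N=e\cdot\big[\nabla f-(\nabla u)^2-\nabla\nabla P\big]e,\tag{6}$$

where $-\Delta P=\operatorname{tr}(\nabla u)^2$. Fix $g\ge1$ and $\theta>0$. Let $\psi$ vanish below $g$, with $\psi'(s)=\min\{(s-g)_+,\theta g\}$. This is a truncation of De Giorgi's type, and the resulting balance is of the kind used for scalar PDFs in [17].

Multiply (6) by $\psi'(X)$ and average. Advection drops out by incompressibility. The time derivative contributes a nonnegative term, because $\psi(X)=0$ at $t=0$. Hence

$$\nu\big\langle|\nabla X|^2;\ g<X<(1+\theta)g\big\rangle\le\theta g\,\langle|N|;\ X>g\rangle.\tag{7}$$

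Suppose that $X_r>(1+\theta)g$ and $X_{r'}\le g$ for some $r,r'\in[0,\ell]$. By (3), $X$ then crosses the whole band $[g,(1+\theta)g]$ on the segment from $x$ to $x+\ell e$. The Cauchy–Schwarz inequality gives

$$(\theta g)^2\le\ell\int_0^\ell\big(|\nabla X|^2\,\mathbf 1_{g<X<(1+\theta)g}\big)(x+ye)\,dy .$$

Averaging and using (7), we find that this event has probability at most $\ell^2\langle|N|;X>g\rangle/(\nu\theta g)$. We now insert $\ell^2=R\nu/g$ and define

$$E(g)=g^{-2}\langle|N|;\ |X|>g\rangle .$$

**Result 1.** *For all $R,\theta>0$, $g\ge1$ and $r,r'\in[0,\ell(g)]$,*

$$\Pr\big(X_r>(1+\theta)g\big)\le\Pr(X_{r'}>g)+\frac R\theta\,E(g).\tag{8}$$

*The same holds with $X_r,X_{r'}$ replaced by their negatives or by their moduli.*

Taking first $r'=\ell$ and then $r=\ell$ bounds each side of (5) by the other. With $\theta=\sqrt R$, the rule holds up to a relative shift $\sqrt R$ of the threshold and an error $\sqrt R\,E(g)$. Separation zero gives the distribution of gradients.

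The error still contains the pressure, which we now eliminate. Call a positive, locally Lipschitz function $\Phi$ on $(0,\infty)$ *of type $(a,b)$* if $a\le s\Phi'(s)/\Phi(s)\le b$ almost everywhere. The operators $\mathcal K=\partial_i\partial_j\Delta^{-1}$ are bounded on $L^n$ for $1<n<\infty$ [18]. It follows that, for $a>1$,

$$\langle\Phi(|\mathcal KW|)\rangle\le C\langle\Phi(|W|)\rangle.\tag{9}$$

This is the usual Marcinkiewicz argument. Choose $1<n_1<a$ and $n_2>b$, and split $W$ at height $s$ to obtain
$$\Pr(|\mathcal KW|>s)\le C\big\langle\min\{(|W|/s)^{n_1},(|W|/s)^{n_2}\}\big\rangle .$$
Integration against $d\Phi(s)$ gives (9).

Now let $a>2$, and let $S$ be the strain tensor, with operator norm $|S|$. We have $|X|\ge|S|/2$ whenever $e$ lies within distance $1/4$ of the leading eigenvector. Therefore $\langle\Phi(|S|)\rangle\le C\langle\Phi(|X|)\rangle$. Since $\Delta u=2\nabla\cdot S$, (9) gives the same bound for $\langle\Phi(|\nabla u|)\rangle$. The function $\Phi(\sqrt s)$ is of type $(a/2,b/2)$, so (9) also gives it for $\langle\Phi(|\nabla\nabla P|^{1/2})\rangle$.

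With $A=\max(|X|,|N|^{1/2})$ and $M=\langle\Phi(|X|)\rangle+\Phi(1)$, we have shown that $\langle\Phi(A)\rangle\le CM$. Moreover,
$$E(g)\le\langle(A/g)^2;\ A>g\rangle,\qquad \int_0^A(A/g)^2\,d\Phi(g)\le\frac b{a-2}\,\Phi(A),$$
and $(A/g)^2\le\Phi(A)/\Phi(g)$ for $A>g$. Thus

$$E(g)\le\frac{CM}{\Phi(g)},\qquad \int_0^\infty E\,d\Phi\le CM.\tag{10}$$

So $E$ obeys the same moment bounds, of every order above two, as the gradient tail $G(g)=\Pr(|X|>g)$.

We can now express gradient averages through the probability that the critical Reynolds number is exceeded,
$$\Pi(g)=\Pr\big(Re_{\ell(g)}>R\big)=\Pr\big(|X_{\ell(g)}|>g\big).$$
For $\theta=\sqrt R\le1$ and $g\ge1$, Result 1 gives

$$G((1+\theta)g)\le\Pi(g)+\theta E(g),\qquad \Pi((1+\theta)g)\le G(g)+\theta E(g).$$

Integrate the first inequality against $d\Phi(g)$ and the second against $d\Phi((1+\theta)g)$. The omitted range $g<1$ contributes at most $\Phi(2)$. Using (10) and $\Phi((1+\theta)s)\le(1+\theta)^b\Phi(s)$, we obtain

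$$\Big|\langle\Phi(|X|)\rangle-\int_0^\infty\Pi\,d\Phi\Big|\le C\sqrt R\,\langle\Phi(|X|)\rangle+C\Phi(1).\tag{11}$$

For $\Phi=s^q$ we change variables from $g$ to $\ell$. The scales $\ell>1$ contribute at most 1.

**Result 2.** *For every $q>2$ there is an $R_q>0$ such that, for $0<R\le R_q$,*

$$\langle|X|^q\rangle=\big[1+O(\sqrt R)\big]\;2q\int_0^1\Big(\frac{R\nu}{\ell^2}\Big)^{q}\Pr(Re_\ell>R)\,\frac{d\ell}{\ell}+O(1).\tag{12}$$

*The number $R_q$ and the implied constants depend on $q$ alone.*

The content of (12) is its uniformity: one value of $R$ serves for all flows and all Reynolds numbers. This fails for general solenoidal fields. For the field $(Vk^{-1}\sin kx_2,0,0)$ with $k$ large, the integral vanishes while the left side is proportional to $V^q$.

## 4. Comparison with Inertial Range Scaling

We next ask what a single inertial range exponent implies about the smaller scales. Let $p>2$ and $0<\zeta<p$, and put $Q=(p+\zeta)/2>1$. Suppose that, for some $K\ge1$,

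$$\langle|u_r|^p;\ Re_r>R\rangle\le K\,r^{\zeta}\qquad(0<r\le1).\tag{13}$$

This is weaker than $D_p(r)\le Kr^\zeta$, since it places no condition on subcritical differences.

Assume first that $Q>2$ and $R\le1$. Chebyshev's inequality at $\ell=\ell(s)$ gives

$$\Pi(s)\le K\ell^\zeta(s\ell)^{-p}=K(Re/R)^{p-Q}s^{-Q}.$$

For $\ell>1$ this bound exceeds 1 and holds trivially. Choose $2<a<Q<b$ and $\Phi(s)=\min\{(s/g)^a,(s/g)^b\}$. Then
$$G(g)\le\langle\Phi(|X|)\rangle,\qquad \Phi(1)\le g^{-Q},\qquad \int_0^\infty s^{-Q}d\Phi=Cg^{-Q}.$$
Fixing $R$ so that $C\sqrt R\le1/2$ in (11), we find $G(g)\le CK\,Re^{p-Q}g^{-Q}$. The Appendix proves the same bound for $Q\le2$.

The bound passes to every separation. Indeed, (4) with $\psi(s)=(|s|-g/2)_+$ gives
$$\Pr(|X_r|>g)\le\frac2g\int_{g/2}^\infty G(s)\,ds .$$

**Result 3.** *There is an $R_0(p,\zeta)>0$ such that (13) with $R=R_0$ implies*

$$\Pr(|X_r|>g)\le CK\,Re^{\,p-Q}\,g^{-Q}\qquad\text{for all }r\ge0,\ g>0.\tag{14}$$

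Nelkin's prediction is $\langle|X|^Q\rangle\sim Re^{p-Q}$ when $p+\zeta_p=2Q$. Equation (14) is the corresponding tail bound, with no loss in the exponent and no logarithm. Integrating it gives

$$\langle|X|^q\rangle\le CK^{q/Q}Re^{\,q(p-\zeta)/(p+\zeta)}\qquad(0<q<Q).\tag{15}$$

For $p=3$, $q=2$ and $\zeta>1$ this is the dissipation bound of Drivas and Eyink [14].

The bound can also be read backwards. Suppose that, as $Re\to\infty$, $\nu\langle X^2\rangle$ stays bounded below and the gradient flatness $F_0=\langle X^4\rangle/\langle X^2\rangle^2$ grows at least like $Re^\beta$, with $0<\beta<2$. Then $\langle X^4\rangle$ grows at least like $Re^{2+\beta}$.

If (13) held uniformly in $Re$ with $p=6+\beta$ and $\zeta>2-\beta$, we would have $Q>4$. The exponent in (15) for $q=4$ would then be $8p/(p+\zeta)-4<2+\beta$, a contradiction. Any uniform bound $D_p\le Kr^{\zeta_p}$ must therefore satisfy

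$$\zeta_{6+\beta}\le2-\beta.\tag{16}$$

Kolmogorov's value is $2+\beta/3$. Power-law growth of the flatness thus forces anomalous scaling of the structure functions, independently of any cascade model.

## 5. Evolution of the Distributions at Large Reynolds Number

Consider a family of solutions with $Re\to\infty$, and write $W\doteq W'$ if $W/W'=Re^{o(1)}$. Let $\zeta_p$ be smooth for $p\ge0$, with
$$\zeta_0=0,\qquad \zeta_3=1,\qquad \zeta_p''<0,\qquad 0<h_p\equiv\zeta_p'<1 .$$
The exponents of the cascade in [5] have these properties. Define

$$x_p=\frac1{1+h_p},\qquad \eta_p=Re^{-x_p},\qquad g_p=\frac{\nu}{\eta_p^2}=\eta_p^{h_p-1},\qquad c_p=\zeta_p-ph_p .$$

A difference of size $r^{h_p}$ has local Reynolds number 1 at $r=\eta_p$. We say that the inertial range is multifractal if two conditions hold.

- **(M1)** $D_p(r)\doteq r^{\zeta_p}$ for $p>1$ and $r\doteq Re^{-x}$ with $0<x<x_p$.
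- **(M2)** For every $p>2$ and $R>0$, (13) holds with $\zeta=\zeta_p$ and with $K$ independent of $Re$.

Neither condition prescribes how the flow behaves beyond the cutoff.

We first extract a lower bound from (M1), by the standard large deviation argument. Let $p\ge2$, $\epsilon>0$ and $\ell\doteq Re^{-y}$ with $0<y<x_p$. The differences below $\ell^{h_p+\epsilon}$ contribute at most $\ell^{\delta(h_p+\epsilon)}D_{p-\delta}(\ell)$ to $D_p(\ell)$. Those above $\ell^{h_p-\epsilon}$ contribute at most $\ell^{-\delta(h_p-\epsilon)}D_{p+\delta}(\ell)$.

For small $\delta>0$, both contributions are $\ell^{\zeta_p+\delta\epsilon+O(\delta^2)+o(1)}$, which is negligible. The remaining window carries $D_p$, so

$$\Pr\big(|u_\ell|\ge\ell^{h_p+\epsilon}\big)\ge\ell^{\,c_p+p\epsilon+o(1)}.\tag{17}$$

*The distribution.* Let $p>2$ and $Q=(p+\zeta_p)/2$. Take either $r=0$ or $r\doteq Re^{-x}$ with $x>x_p$. Since $Re^{p-Q}g_p^{-Q}=\eta_p^{c_p}$, Result 3 reads

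$$\Pr(|X_r|>s)\le C\,\eta_p^{c_p}(g_p/s)^Q.$$

For the lower bound, use (17) at an order $p'$ slightly above $p$, with $x_p<y<x_{p'}<x$ and small $\epsilon<h_p-h_{p'}$. The event in (17) then implies $|X_\ell|>2g_p$ for large $Re$. If $r>0$, we choose $\ell$ to be a multiple of $r$. For any $\gamma>0$, any $\Lambda>1$ and large $Re$, (4) gives

$$g_p\eta_p^{c_p}Re^{-\gamma}\le\langle(|X_r|-g_p)_+\rangle\le\Lambda g_p\Pr(|X_r|>g_p)+Cg_p\eta_p^{c_p}\Lambda^{1-Q}.$$

The choice $\Lambda=Re^{2\gamma/(Q-1)}$ makes the last term negligible. Since $\gamma$ is arbitrary, the upper bound at $s=g_p$ is attained in the sense of $\doteq$.

*The structure functions.* For $q\ge2$, let $p(q)>q$ solve $p+\zeta_p=2q$. Take $q<p<p(q)$, so that $Q<q$. By (M2), differences with $Re_r>1$ contribute at most $K(rRe)^{p-q}r^{\zeta_p}$ to $D_q(r)$. By (14), the others contribute at most

$$Cr^q\int_0^{\nu/r^2}Re^{p-Q}g^{q-Q-1}dg=C(rRe)^{p-q}r^{\zeta_p}.$$

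By continuity this bound extends, up to a factor $Re^{o(1)}$, to $p=q$ and $p=p(q)$. For the gradient itself, (15) with $p\downarrow p(q)$ gives $\langle|X|^q\rangle\le Re^{p(q)-q+o(1)}$.

For $r\doteq Re^{-x}$, the exponent of $Re$ in the bound on $D_q$ is convex in $p$, with derivative $1-x/x_p$. The best order is therefore

- $p=q$ if $x<x_q$;
- the solution of $x_p=x$ if $x_q\le x\le x_{p(q)}$;
- $p=p(q)$ if $x>x_{p(q)}$, or if $r=0$.

In the first case the bound is attained by (M1). In the other two, apply (17) at the best order, use (4), and let $y\uparrow x_p$ and $\epsilon\downarrow0$. This gives

$$\langle|X_r|^q\rangle\ge\eta_p^{c_p}g_p^q\,Re^{-o(1)}=Re^{\,p-q-o(1)}\,\eta_p^{\,p+\zeta_p-2q}.$$

It matches the upper bound, because either $\eta_p\doteq r$ or $p+\zeta_p=2q$.

**Result 4.** *Assume (M1) and (M2). For $p>2$, and for $r=0$ or $r\doteq Re^{-x}$ with $x>x_p$,*

$$\Pr\big(|X_r|>\nu/\eta_p^2\big)\doteq\eta_p^{\,\zeta_p-ph_p}.\tag{18}$$

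*For $q\ge2$ and $r\doteq Re^{-x}$ with any $x>0$,*

$$D_q(r)\doteq\min_{q\le p\le p(q)}(rRe)^{p-q}\,r^{\zeta_p},\qquad \langle|X|^q\rangle\doteq Re^{\,p(q)-q}.\tag{19}$$

These are the exponents that [2–5] obtain from the postulated cutoff. Here they follow from (2). In particular, under (M1) and (M2) the gradient moment of order $q$ is governed by the structure function of order $p(q)<2q$, rather than the order $2q$ proposed in [9].

## 6. Flatness

We now follow $F(r)=D_4(r)/D_2(r)^2$ at a small separation $r$ as the Reynolds number increases. Note that $p(2)=3$, and that $p(4)>6$ by strict concavity. Writing $Re=r^{-1-h}$ with $h>-1$, we obtain from (19)

$$F\doteq r^{-\varphi(h)},\qquad \varphi=2z_2-z_4,\qquad z_q(h)=\max_{q\le p\le p(q)}\big[\zeta_p-(p-q)h\big].$$

The derivative $z_q'$ equals $q$ minus the maximizing order. The quantity $\varphi'(h)$ is the slope of the limiting curve of $\log F$ against $\log Re$ at fixed $r$. With $\hat p$ defined by $h_{\hat p}=h$, it takes the following values, in order of increasing $Re$.

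| Range of $h$ | Slope $\varphi'(h)$ |
|---|---|
| $h\le h_{p(4)}$ | $p(4)-6$ |
| $h_{p(4)}\le h\le h_4$ | $\hat p-6$ |
| $h_4\le h\le h_3$ | $-2$ |
| $h_3\le h\le h_2$ | $4-2\hat p$ |
| $h\ge h_2$ | $0$ |

The slope changes sign exactly once, at $\hat p=6$. There $\varphi=2(1-h_6)-(\zeta_6-2h_6)=2-\zeta_6$.

**Result 5.** *Assume (M1) and (M2). To leading logarithmic order, the flatness at separation $r$ has a single maximum as a function of $Re$, at*

$$Re_*\doteq r^{-(1+\zeta_6')},\qquad F_{\max}\doteq r^{-(2-\zeta_6)}.\tag{20}$$

*It then falls to the inertial range value $r^{\zeta_4-2\zeta_2}$, with steepest slope $-2$ whatever the exponents $\zeta_p$.*

This locates and quantifies the reversal found numerically in the model of [5]. The height of the maximum is governed by the usual intermittency exponent $2-\zeta_6$.

In the first range of the table, $\varphi=(p(4)-6)(1+h)$, so that $F\doteq F_0\doteq Re^{p(4)-6}$. In all later ranges the slope is smaller. A probe of size $r\doteq Re^{-x}$ therefore measures the true exponent of $F_0$ if and only if $x\ge x_{p(4)}$. Since $h_{p(4)}<1/3$, no fixed fraction of the Kolmogorov length $\eta=Re^{-3/4}$ suffices as $Re\to\infty$.

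As an example, the cascade of [5] has
$$\zeta_p=-\log_2\big(0.688\cdot0.699^p+0.312\cdot0.947^p\big).$$
This gives $\zeta_6\approx1.71$, $h_6\approx0.19$, $p(4)\approx6.24$ and $x_{p(4)}\approx0.84$, so that approximately

$$Re_*\doteq r^{-1.19},\qquad F_{\max}\doteq r^{-0.29},\qquad F_0\doteq Re^{0.24}.$$

Since $h_2\approx0.32<1/3$ and $2\zeta_2-\zeta_4\approx0.13$, a probe of size $\eta$ would record only $Re^{0.10}$. With $Re_\lambda\doteq Re^{1/2}$, the asymptotic law is $F_0\doteq Re_\lambda^{0.48}$. The exponent $0.15$, estimated in [5] from five finite Reynolds numbers, is thus not the limiting one.

## 7. Discussion

Results 1 and 2 show that the cutoff rule is a property of the Navier–Stokes equations, with no statistical hypothesis. Result 3 needs one upper bound on a structure function. Results 4 and 5 need multifractal scaling in the inertial range, which we assume and do not derive. A failure of their exponents at large $Re$ would have to be traced to (M1) or (M2), and could not be repaired by a different model of the cutoff.

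The results have the following limits.

- They concern smooth solutions in a periodic box, and distribution functions rather than pointwise densities.
- The error in the cutoff rule is shown to be small only for small $R$. We do not justify the values between about 40 and 115 fitted in [5].
- Equations (18) and (19) do not cover gradients below $g_2$ or orders below two. They also do not resolve prefactors, or the layer of logarithmic width $\sqrt{\log Re}$ described in [7].
- Result 1 says that a gradient of size $g$ varies little over distances small compared with $(\nu/g)^{1/2}$. It allows intense structures to be wider than this, as reported in [19].

## Appendix A: Low Orders

We prove the bound on $G$ in Result 3 for $Q\le2$. Then $n=p/2$ lies in $(1,2)$. The proof combines the commutator estimate of [13] with a lower bound on the dissipation in a wavenumber band, of the type given in [20]. Viscosity-independent estimates in Hölder spaces are developed in [21].

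Put $\sigma=\zeta/p\in(0,1)$, $\|W\|_m=\langle|W|^m\rangle^{1/m}$ and

$$B=\max\Big\{1,\ \sup_{0<r\le1}r^{-\sigma}\|u_r\|_p\Big\}.$$

This is finite because $u$ is smooth. A superscript $\ell=1,\frac12,\frac14,\dots$ denotes filtering with the Fourier multiplier $\chi(\ell k)$, whose kernel is $\Gamma_\ell$. Here $\chi$ is smooth and radial, equals 1 for $|k|\le1$, and vanishes for $|k|\ge2$. Then $u^1$ is the spatial mean, and $w^\ell=u^{\ell/2}-u^\ell$ contains only wavenumbers $1\le\ell|k|\le4$.

*From longitudinal differences to the full field.* Because $u$ is solenoidal, the average of $e\,u_\ell$ over directions is obtained from $u$ by the scalar multiplier $\mu(\ell|k|)$, where

$$\mu(z)=\frac1{4\pi}\int_{S^2}e_1^2\,[\cos(ze_3)-1]\,de<0\qquad(z>0).$$

The multiplier $[\chi(\ell k/2)-\chi(\ell k)]/\mu(\ell|k|)$ is smooth with compact support, and the $L^1$ norm of its kernel does not depend on $\ell$. Hence $\|w^\ell\|_p\le CB\ell^\sigma$. Summing over bands gives

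$$\|u(\cdot+y)-u\|_p\le CB|y|^\sigma,\qquad \|\nabla^ju^\ell\|_p\le CB\ell^{\sigma-j}\quad(j=1,2).\tag{A1}$$

*The equation for one band.* The field $u^\ell$ obeys (2) with force $f^\ell-\nabla\cdot\tau$, where

$$\tau(x)=\frac12\iint\Gamma_\ell(x-y)\,\Gamma_\ell(x-y')\,[u(y)-u(y')]^{\otimes2}\,dy\,dy'.$$

Its pressure satisfies $-\Delta P^\ell=\operatorname{tr}(\nabla u^\ell)^2+\partial_i\partial_j\tau_{ij}$. Differentiating the kernels and using (A1) gives $\|\nabla\nabla\tau\|_n\le CB^2\ell^{2\sigma-2}$.

Thus $X^\ell$ obeys (6) with drift $u^\ell$ and a source $N^\ell$. Since $n>1$, the pressure term is controlled as well, and $\|N^\ell\|_n\le CB^2\ell^{2\sigma-2}$. For $Y=X^{\ell/2}-X^\ell$ we obtain

$$\partial_tY+u^\ell\cdot\nabla Y-\nu\Delta Y=Z,\qquad Z=N^{\ell/2}-N^\ell-w^\ell\cdot\nabla X^{\ell/2},$$

with $\|Z\|_n\le CB^2\ell^{2\sigma-2}$.

Multiply by $(Y^2+\delta)^{n/2-1}Y$, average, and let $\delta\downarrow0$. Since $|Y|\le C$ initially and $T\ge1$,

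$$(n-1)\nu J\le\|Z\|_n\|Y\|_n^{n-1}+C,\qquad J=\langle|Y|^{n-2}|\nabla Y|^2;\ Y\ne0\rangle.$$

The wavenumber support of $Y$ gives $\|Y\|_n\le C\ell\|\nabla Y\|_n$. Hölder's inequality gives $\|\nabla Y\|_n^2\le J\|Y\|_n^{2-n}$. Hence $\|Y\|_n^n\le C\ell^2J$. We solve for $\|Y\|_n$ and sum over the bands at and below $\ell$:

$$\|X-X^\ell\|_n\le CB^2\ell^{2\sigma}/\nu+C(\ell^2/\nu)^{1/n}.\tag{A2}$$

*The tail.* For $g\ge1$, choose $\ell$ with $\ell^2\le\nu/g<4\ell^2$. Apply Chebyshev's inequality of order $p$ to $X^\ell$ and of order $n$ to $X-X^\ell$. By (A1) and (A2),

$$G(g)\le C\big[B^p\ell^{\zeta-p}g^{-p}+B^p\ell^\zeta(\nu g)^{-n}+g^{-n-1}\big]\le CB^pRe^{p-Q}g^{-Q},$$

where we used $n+1>Q$. For $g<1$ the final bound is trivial. As in Section 4, it also holds for $\Pr(|X_r|>g)$.

*Removing the subcritical differences.* It remains to replace $B^p$ by $K$. The tail bound gives

$$\langle|u_r|^p;\ Re_r\le R\rangle\le CB^p\,r^pRe^{p-Q}\int_0^{R\nu/r^2}g^{p-Q-1}dg=CB^pR^{p-Q}r^\zeta .$$

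Adding (13), we find $B^p\le K+CR^{p-Q}B^p$. Choose $R_0$ so that $CR_0^{p-Q}\le1/2$. Then $B^p\le2K$, which completes the proof.
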